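# Minkowski valuations under the noncompact transitive linear groups

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the continuous, translation invariant Minkowski valuations that are equivariant under a noncompact simple group acting transitively on $\mathbb R^n\setminus\{0\}$, $n\ge3$, with values in the convex bodies of any irreducible representation. This includes the quaternionic and symplectic groups and $\mathrm{Spin}(9,1)$. For arbitrary representations we prove that only the degrees $0,1,n-1,n$ occur. For $\mathrm{SL}(n,\mathbb R)$ and the real symplectic group we obtain a complete description in every finite-dimensional representation. In particular, we characterize the higher-order projection bodies. The main tool is that a valuation, evaluated along a group of shears, has Fourier transform supported on matrices of rank at most one.

## 1. Introduction

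Let $V$ be a real vector space of dimension $n\ge3$, and let $\mathcal K(V)$ be its space of nonempty compact convex sets. Let $G\subset \mathrm{SL}(V)$, and let $W$ be a finite-dimensional real representation of $G$. A **$G$-valuation** is a continuous, translation invariant map $Z:\mathcal K(V)\to\mathcal K(W)$ such that $Z(gK)=gZK$ for $g\in G$, and
$$Z(K\cup L)+Z(K\cap L)=ZK+ZL\quad\text{whenever }K\cup L\text{ is convex}.$$
We write $h_K=h(K,\cdot)$ for the support function and $V_1(K,Q)$ for the mixed volume $V(K,\dots,K,Q)$.

### Previous results

For $G=\mathrm{SL}(n,\mathbb R)$, Ludwig [13, 14] proved that the only $G$-valuations with $W=V$ or $V^*$ are the multiples of the difference body and of the projection body.

For $G=\mathrm{SL}(m,\mathbb C)$ and $W=V$ or $V^*$, the classification is due to Abardia and Bernig [3] and Abardia [1] when $m\ge3$, and to Abardia [2] when $m=2$.

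Henkel and Wannerer [10] treated arbitrary $W$ for $\mathrm{SL}(n,\mathbb R)$ and proved Theorem A below for that group. This reduces the problem to $W=V^p$ and $W=(V^*)^p$. For these they gave examples but no classification. The examples include the higher-order projection bodies of Haddad, Langharst, Putterman, Roysdon and Ye [9].

### The groups

From now on $V=\mathbb D^m$, and $G$ is one of the following.

- **I.** $\mathrm{SL}(m,\mathbb D)$, with $\mathbb D=\mathbb R,\mathbb C,\mathbb H$ and $m\ge3$.
- **II.** The symplectic group of $\mathbb D^m$, with $\mathbb D=\mathbb R,\mathbb C$ and $m\ge4$ even.
- **III.** $\mathrm{SL}(2,\mathbb C)$.
- **IV.** $\mathrm{SL}(2,\mathbb H)=\mathrm{Spin}(5,1)$ or $\mathrm{SL}(2,\mathbb O)=\mathrm{Spin}(9,1)$.

Every closed connected noncompact subgroup of $\mathrm{SL}(V)$ that is transitive on lines is the product of one of these with a compact group centralizing it (see [12]). We use this fact only to explain the list.

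### Results

**Theorem A.** *For every $W$, every $G$-valuation has the form*
$$ZK=C_0+Z_1K+Z_{n-1}K+\operatorname{vol}(K)\,C_n .$$
*Here $C_0,C_n$ are convex bodies in the fixed space $W^G$, and $Z_k$ is a $G$-valuation homogeneous of degree $k$. In types I–III, $Z_1$ takes values in the $V$-isotypic component of $W$, and $Z_{n-1}$ in the $V^*$-isotypic component. In type IV, both take values in the sum of these two components.*

So among nontrivial irreducible representations only $W=V$ and $W=V^*$ remain. For such $W$, fix $w_0\in W^*\setminus\{0\}$ and let $\Lambda\subset W^*$ be the $\mathbb D$-line through $w_0$. Consider the formulas
$$h(\Pi_QK,gw_0)=V_1(K,gQ),\qquad h(\Delta_\mu K,gw_0)=\int h_K(gu)\,d\mu(u)\qquad(g\in G).\tag{1}$$
For $\Pi_Q$ we take $W=V^*$ and a $G_{w_0}$-invariant convex body $Q\subset\Lambda$. For $\Delta_\mu$ we take $W=V$ and a $G_{w_0}$-invariant finite measure $\mu\ge0$ on the unit sphere of $\Lambda$ that is centred, meaning $\int u\,d\mu=0$.

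If $\mathbb D\neq\mathbb O$, the invariance is automatic. Identifying $\Lambda$ with $\mathbb D$, we then have
$$h(\Pi_QK,x)=V_1(K,xQ),\qquad \Delta_\mu K=\int Ka\,d\mu(a).\tag{2}$$
If $\mathbb D=\mathbb O$, invariance means rotational symmetry about $w_0$.

In type IV the annihilator $\Lambda^\perp\subset W$ is also a $\mathbb D$-line, and (1) gives two exceptional operators:

- $\Pi^\flat$, where $W=V$ and $Q$ is the unit ball of $\Lambda^\perp$;
- $\Delta^\flat$, where $W=V^*$ and $\mu$ is the uniform measure on the unit sphere of $\Lambda^\perp$.

**Theorem B.** *The $G$-valuations with values in $V$ or $V^*$ are exactly the following, where $c\ge0$.*

| Type | $W=V$ | $W=V^*$ |
|---|---|---|
| I | $\Delta_\mu$ | $\Pi_Q$ |
| II, III (identifying $V\cong V^*$) | $\Delta_\mu+\Pi_Q$ | $\Delta_\mu+\Pi_Q$ |
| IV | $\Delta_\mu+c\,\Pi^\flat$ | $\Pi_Q+c\,\Delta^\flat$ |

*The parameters are unique, up to translation of $Q$.*

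For multiplicities, identify the dual of $(V^*)^p$ with $\operatorname{Hom}_{\mathbb D}(\mathbb D^p,V)$, and the dual of $V^p$ with $\operatorname{Hom}_{\mathbb D}(V,\mathbb D^p)$. For a centred signed measure $\mu$ on the unit sphere of $\mathbb D^p$, put
$$M_\mu(K,w)=\int h_{wK}\,d\mu .$$

**Theorem C.** *Let $G$ be of type I or II.*

*(a) The $G$-valuations of degree $n-1$ with values in $(V^*)^p$ are exactly those given by $h(ZK,w)=V_1(K,wQ)$, with $Q\in\mathcal K(\mathbb D^p)$. The body $Q$ is unique up to translation.*

*(b) If $p<m$, the $G$-valuations of degree $1$ with values in $V^p$ are exactly those given by $h(ZK,w)=M_\mu(K,w)$, with $\mu\ge0$.*

*(c) Let $\mathbb D=\mathbb R$ and $p\ge n$. Let $\mu$ be a smooth centred density, extended to $\mathbb R^p\setminus\{0\}$ with degree of homogeneity $-p-1$. Then $M_\mu$ defines a $G$-valuation if and only if*
$$\int_A\ell^2\mu\ge0\quad\text{for all linear forms }\ell\text{ and all affine }(p-n)\text{-planes }A\not\ni0.\tag{P}$$
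*The $G$-valuations of degree $1$ with values in $V^p$ are exactly the pointwise limits of these.*

Theorem A is new for every group other than $\mathrm{SL}(n,\mathbb R)$. Theorem B is new for the quaternionic, symplectic and octonionic groups. Theorem C is new already for $\mathrm{SL}(n,\mathbb R)$ when $p\geq2$. Together, Theorems A and C cover every $W$ when $\mathbb D=\mathbb R$.

Two cases with multiplicities are not made explicit beyond Theorem A: types III and IV with $p\ge2$, and degree one for $\mathbb D=\mathbb C,\mathbb H$ with $p\ge m$.

## 2. Preliminaries

### Valuations

We use auxiliary Euclidean structures freely. Let $\mathrm{Val}$ be the space of real continuous translation invariant valuations on $V$. It is normed by the supremum over bodies in the unit ball. We use the following known facts; see also [17, Chapter 6].

**(V1)** (McMullen [15], Hadwiger.) We have $\mathrm{Val}=\bigoplus_{k=0}^n\mathrm{Val}_k$, graded by homogeneity. The space $\mathrm{Val}_0$ consists of constants, and $\mathrm{Val}_n=\mathbb R\operatorname{vol}$. On a $k$-plane $E$, an element $\phi\in \mathrm{Val}_k$ equals $\mathrm{Kl}_\phi(E)\operatorname{vol}_E$, where the *Klain function* $\mathrm{Kl}_\phi$ is continuous. For $0<k<n$, no nonzero element of $\mathrm{Val}_k$ is $\mathrm{SL}(V)$-invariant.

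**(V2)** (Klain [11], Schneider [18].) Let $\phi\in\mathrm{Val}_k$, $k<n$. If $\mathrm{Kl}_\phi=0$, then $\phi(-K)=-\phi(K)$. If $\phi$ vanishes on bodies of dimension at most $k+1$, then $\phi=0$. Consequently,
$$\mathrm{Kl}_\phi=0\ \text{ and }\ \phi\ge0\text{ on bodies of dimension}\le k+1\quad\Longrightarrow\quad\phi=0.\tag{3}$$

**(V3)** (McMullen [16].) The elements of $\mathrm{Val}_{n-1}$ are the maps $V_1(K,\sigma)=\frac1n\int\sigma\,dS_K$. Here $S_K$ is the surface area measure, and $\sigma$ is a continuous positively $1$-homogeneous function on $V^*$, unique modulo linear functions. One has
$$V_1(gK,\sigma)=|\det g|\,V_1(K,\sigma\circ g^{-*}).$$
If $u_1+u_2+u_3=0$, Minkowski's existence theorem provides bodies $K_j$ such that $V_1(K_j,\sigma)\to\sum_i\sigma(u_i)$ for all $\sigma$.

**(V4)** (Goodey–Weil [8].) For $\phi\in \mathrm{Val}_1$ there is a unique distribution $\mu$ on the sphere such that $\phi(K)=\langle\mu,h_K\rangle$ whenever $h_K$ is smooth. It has order at most two.

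**(V5)** (Alesker [4].) The valuations $K\mapsto\operatorname{vol}(K+L)$ span a dense subspace of $\mathrm{Val}$.

### Shears

For a subspace $0\ne F\ne V$ put
$$\mathfrak u_F=\{A\in\operatorname{End}V: AV\subset F,\ AF=0\}=\operatorname{Hom}(V/F,F).$$
Then $(1+A)(1+A')=1+A+A'$ for $A,A'\in\mathfrak u_F$. In $\mathfrak u_F^*=(V/F)\otimes F^*$, let $\mathcal R$ be the closed cone of tensors of rank at most one. These are the functionals $A\mapsto u(Ax)$.

Call a subspace $\mathfrak n\subset\mathfrak u_F$ **elliptic** if $\mathfrak n^\perp\cap\mathcal R=\{0\}$. Equivalently, $\mathfrak nx=F$ for every $x\notin F$. Equivalently again, $\{X^*u:X\in\mathfrak n\}=F^\perp$ for every $u\notin F^\perp$.

### The groups

Each $G$ is connected, semisimple, and generated by unipotent one-parameter subgroups. It is transitive on $V\setminus\{0\}$, and $(G,V^*)$ is again a linear group of the same type.

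Let $\mathcal F$ be the following $G$-orbit of subspaces:

- the $2$-planes, for $\mathrm{SL}(m,\mathbb R)$ with $m\ge4$;
- the Lagrangian subspaces, in type II;
- the $\mathbb D$-lines, in all other cases.

Every $F\in\mathcal F$ has real codimension at least $2$, and real dimension at least $2$ if $n\ge4$. For any subspace $F$ put $\mathfrak n_F=\mathfrak g\cap\mathfrak u_F$ and $N_F=1+\mathfrak n_F\subset G$.

**(G1)** Each $F\in\mathcal F$ has a complement $F'$ such that $\mathfrak n_F$ and $\mathfrak n_{F'}$ are elliptic, and $G$ contains a one-parameter group $a_t$ acting by $e^t$ on $F$ and by a scalar on $F'$.

Indeed, for associative $\mathbb D$ and $G=\mathrm{SL}(m,\mathbb D)$, these spaces consist of all $\mathbb D$-linear off-diagonal blocks. In type II they consist of all symmetric blocks. On $\mathbb O^2$ they give the shears $(x+ay,y)$ and $(x,y+ax)$, $a\in\mathbb O$.

**(G2)** The groups $1+\mathfrak u_F$, $F\in\mathcal F$, generate $\mathrm{SL}(V)$.

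This is clear for $\mathrm{SL}(m,\mathbb R)$. In the other cases $V$ is a direct sum of members of $\mathcal F$, and the elementary matrices in the off-diagonal blocks generate $\mathrm{SL}(V)$.

**(G3)** Let $C\subset W$ be a convex body. A unipotent one-parameter subgroup preserving $C$ fixes $C$ pointwise. If $a_tC=e^{ct}C$ for all $t$, then $a_t$ acts on $C$ as the scalar $e^{ct}$.

This holds because bounded polynomial orbits are constant, and because $a_t$ is diagonalizable over $\mathbb R$ on $W$.

**(G4)** In type IV we also use the following standard facts (see [5, 6] for the octonionic plane). Write $V=\mathbb R^2\otimes\mathbb D$. Then $G$ contains $\mathrm{SL}(2,\mathbb R)$ acting on the first factor, and $G$ is $2$-transitive on $\mathbb D$-lines. The stabilizer of the two coordinate lines is $\{a_t\}\times M$, where $M=\mathrm{Sp}(1)^2$ or $\mathrm{Spin}(8)$ is transitive on the product of their unit spheres. The group $G_{w_0}$ acts orthogonally on $\Lambda$ and on $\Lambda^\perp$. It is transitive on the unit sphere of $\Lambda^\perp$.

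## 3. Valuations along shears

Lemmas 1–4 do not involve $G$.

**Lemma 1 (rank-one spectrum).** *Let $\phi\in\mathrm{Val}$ and $K\in\mathcal K(V)$. The function $P(A)=\phi((1+A)K)$ on $\mathfrak u_F$ is tempered, and its Fourier transform is supported in $\mathcal R$.*

*Proof.* By (V1), $|P(A)|\le C_K\|\phi\|(1+|A|)^n$. By (V5) and dominated convergence, we may assume that $\phi=\operatorname{vol}(\cdot+L)$ and that $h_K,h_L$ are smooth away from $0$. Then
$$P(A)=\frac1n\int_{S^{n-1}}h_A(u)\,s_{n-1}(D^2h_A(u))\,du,$$
where $s_{n-1}$ is the sum of the principal $(n-1)$-minors, and
$$h_A(u)=h_K(u+A^*u)+h_L(u),$$
$$D^2h_A(u)=(1+A)\,D^2h_K(u+A^*u)\,(1+A^*)+D^2h_L(u).$$
Since $|u+A^*u|\ge(1+|A|)^{-1}$, all terms are polynomially bounded in $A$, uniformly in $u$.

Fix $u$. The integrand is a finite sum of polynomials in $A$ multiplied by functions of $A^*u$. A function of $A^*u$ is invariant under translation by the subspace $\{A:A^*u=0\}$. Its Fourier transform is therefore supported in the annihilator of this subspace, which is $\{A\mapsto u(Ax):x\in V\}\subset\mathcal R$. Multiplication by a polynomial does not enlarge the Fourier support. Integrating over $u$ proves the lemma. ∎

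**Lemma 2 (a Liouville theorem).** *Let $\mathfrak n\subset\mathfrak u_F$ be elliptic and $\phi\in \mathrm{Val}$. Suppose that for every $K$, the function $X\mapsto\phi((1+X)K)$ is a polynomial of degree at most $d$ on $\mathfrak n$. Then $\phi$ is invariant under all of $1+\mathfrak u_F$.*

*Proof.* The hypothesis, applied to the bodies $(1+A)K$, gives $\partial_X^{d+1}P=0$ for $X\in\mathfrak n$. So $\widehat P$ is supported in $\mathfrak n^\perp\cap\mathcal R=\{0\}$, and $P$ is a polynomial.

Let $A=e\otimes\ell$, with $e\in F$ a unit vector and $\ell\in F^\perp$. We claim that every $\psi\in\mathrm{Val}$ satisfies
$$|\psi((1+tA)K)|\le C\|\psi\|(1+|t|),\qquad \psi((1+tA)K)-\psi((1-tA)K)=o(t)\quad(t\to\infty).\tag{4}$$
For the first estimate, cut $(1+tA)K$ by hyperplanes orthogonal to $e$ into $O(1+|t|)$ pieces of bounded diameter, and use additivity and translation invariance.

By the first estimate and (V5), it suffices to prove the second for $\psi=\operatorname{vol}(\cdot+L)$. Let $\pi$ be the orthogonal projection onto $e^\perp$. The chord of $(1+tA)K+L$ over $y\in\pi K+\pi L$ has length
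$$|t|\cdot\operatorname{osc}\big(\ell|_{\pi K\cap(y-\pi L)}\big)+O(1),$$
uniformly in $y$. So the volume is $c|t|+O(1)$, with the same $c$ for both signs of $t$. This proves (4).

By (4), the polynomial $t\mapsto P(tA)$ is constant. This holds for every $K$, and such $A$ span $\mathfrak u_F$. ∎

**Lemma 3.** *Let $\mathfrak n\subset\mathfrak u_F$ be elliptic, and let $V_1(\cdot,\sigma)$ be invariant under $1+\mathfrak n$. Then $\sigma(u+y)=\sigma(u)+\sigma(y)$ for all $u\in V^*$ and $y\in F^\perp$. In particular, modulo a linear function, $\sigma(u)$ depends only on $u|_F$.*

*Proof.* Let $u\notin F^\perp$, and choose $X\in\mathfrak n$ with $X^*u=y$. By (V3), the function $\lambda(z)=\sigma(z+X^*z)-\sigma(z)$ is linear. It vanishes on $F^\perp$. Evaluating it at $u,u+y,u+2y,\dots$ gives $\sigma(u+jy)=\sigma(u)+j\lambda(u)$. Dividing by $j$ and letting $j\to\infty$ gives $\lambda(u)=\sigma(y)$. The case $u\in F^\perp$ follows by continuity. ∎

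For fixed $k$, let $\Sigma_F$ be the closed set of $k$-planes $E$ with $E\cap F\ne0$ and $E+F\neq V$.

**Lemma 4.** *Let $\phi\in\mathrm{Val}_k$.*

*(a) If $\phi$ is invariant under $1+\mathfrak u_F$, then $\mathrm{Kl}_\phi=0$ on $\Sigma_F$.*

*(b) Suppose that $k$, $n-k$, $\dim F$ and $\operatorname{codim}F$ are all at least $2$. If $\mathrm{Kl}_\phi$ vanishes in a neighbourhood of $\Sigma_F$, then $\mathrm{Kl}_\phi=0$.*

For $\dim F=n-k$, part (b) is a support theorem of Faifman [7].

*Proof.* (a) Let $E\in\Sigma_F$. Choose a basis $x_1,\dots,x_k$ of $E$ with $x_1\in F$. Choose $\ell\in(E+F)^\perp$ and $x_0$ with $\ell(x_0)=1$. Denote parallelotopes by brackets. Invariance under $1+t\,x_1\otimes\ell$ gives
$$\phi([x_0,x_2,\dots,x_k])=t\,\phi([x_1+x_0/t,x_2,\dots,x_k])\qquad(t>0).$$
Let $t\to\infty$.

(b) Let $E\notin\Sigma_F$, and let $K\subset E$ be $k$-dimensional. Put $E_1=(E+F)/F$ and $F_1=F/(E\cap F)$. Their dimensions are $(k,\dim F)$ or $(\operatorname{codim}F,n-k)$, so both are at least $2$.

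Let $q:\mathfrak u_F\to\operatorname{Hom}(E_1,F_1)$ be the natural surjection. If $q(A)=0$, then $1+A$ preserves $E$ and its volume. Hence $P=P_1\circ q$ for a continuous function $P_1$.

The image of $(1+A)E$ in $(E+F)/(E\cap F)\cong E_1\oplus F_1$ is the graph of $q(A)$. As $q(A)\to\infty$, every limit of these graphs meets $F_1$ nontrivially, so $(1+A)E$ approaches $\Sigma_F$. Thus $P_1$ has compact support, and $\widehat P_1$ is continuous.

The distribution $\widehat P$ is the measure with density $\widehat P_1$ on the subspace $E_1\otimes F_1^*$. By Lemma 1, $\widehat P_1$ is supported on tensors of rank at most one. These are nowhere dense in $E_1\otimes F_1^*$. So $P_1=0$ and $\phi(K)=0$. ∎

**Proposition 5.** *For $0<k<n$, the space $\mathrm{Val}_k$ has no nonzero finite-dimensional $G$-invariant subspace.*

*Proof.* Each $N_F$, $F\in\mathcal F$, acts unipotently on such a subspace. By Lemma 2, (G1) and (G2), its elements are $\mathrm{SL}(V)$-invariant. They vanish by (V1). ∎

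## 4. Proof of Theorem A

Write $h(ZK,w)=\sum_kf_k(K,w)$ with $f_k(\cdot,w)\in\mathrm{Val}_k$. Each $f_k$ is jointly continuous, is positively $1$-homogeneous in $w$, and satisfies $f_k(gK,w)=f_k(K,g^*w)$. Put
$$\delta_k(K;w,v)=f_k(K,w)+f_k(K,v)-f_k(K,w+v).$$
Then $\sum_kt^k\delta_k\ge0$ for all $t>0$. As in [19], it follows that
$$\delta_k(K;w,v)\ge0\quad\text{if all higher, or all lower, }\delta_j(K;w,v)\text{ vanish}.\tag{5}$$
In particular, the Klain function $\kappa_k(E,w)$ of $f_k(\cdot,w)$ is sublinear in $w$.

**Step 1. For $2\le k\le n-2$, the function $\kappa_k(E,\cdot)$ is linear.**

Let $F\in\mathcal F$, and let $v\in W^*$ be fixed by $N_F$. Lemmas 2 and 4(a) give $\kappa_k(E,\pm v)=0$ for $E\in\Sigma_F$. By sublinearity,
$$\kappa_k(E,w+tv)=\kappa_k(E,w)\qquad(E\in\Sigma_F,\ t\in\mathbb R).\tag{6}$$
As $F$ varies, these vectors $v$ span $W^*$. Indeed, their span is invariant, and by Engel's theorem it meets every irreducible summand.

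Fix $\eta_0\in W\setminus\{0\}$, and choose such $F$ and $v$ with $v(\eta_0)\ne0$. Choose open neighbourhoods $\Omega$ of $1\in G$ and $O$ of $\eta_0$ such that $gv$ has no zero on $O$ for $g\in\Omega$. Let $\chi$ be a Schwartz function on $W^*$ with $\widehat\chi\in C_c^\infty(O)$, and put
$$\psi=\int_{W^*}f_k(\cdot,w)\chi(w)\,dw\in\mathrm{Val}_k\otimes\mathbb C .$$
For each $g\in\Omega$, dividing $\widehat\chi$ by $gv$ shows that $\chi$ is the derivative in direction $gv$ of a Schwartz function. So (6), applied to $gF$ and $gv$, gives
$$\mathrm{Kl}_\psi=0\quad\text{on}\quad\bigcup_{g\in\Omega}\Sigma_{gF}.$$

This union is open. If $k\le\operatorname{codim}F$, it consists of the planes that meet $\Omega(F\setminus\{0\})$, and the latter set is open because $G$ is transitive on $V\setminus\{0\}$. If $k\ge\operatorname{codim}F$, the same argument applies to annihilators in $V^*$.

Lemma 4(b) now gives $\mathrm{Kl}_\psi=0$. Since $\eta_0$ and $\chi$ were arbitrary, the Fourier transform of each $\kappa_k(E,\cdot)$ is supported at the origin. So $\kappa_k(E,\cdot)$ is a $1$-homogeneous polynomial.

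**Step 2. For $2\le k\le n-2$, we have $f_k=0$.**

It suffices to show $\delta_k=0$. Then $w\mapsto f_k(\cdot,w)$ is linear and equivariant, and Proposition 5 applies.

By Step 1, each $\delta_k(\cdot;w,v)$ in this range has zero Klain function. If $k\le n-3$ and $\dim K\le k+1$, it follows that $\delta_j(K;w,v)=0$ for all $j>k$. So $\delta_k=0$ by (5) and (3).

Now let $k=n-2\ge2$, and let $H$ be a hyperplane. By transitivity on $V^*\setminus\{0\}$, there is $F\in\mathcal F$ with $F\subset H$. Both $N_F$ and $a_t$ preserve $H$. Let $C\subset W$ be the body with support function $\kappa_{n-1}(H,\cdot)$. For $g\in N_F$ or $g=a_t$ we have $gC=\det(g|_H)C$. By (G3), such a $g$ acts on $C$ as the scalar $\det(g|_H)$.

Suppose $v$ vanishes on $C$. For $K\subset H$ we have $\delta_{n-1}(K;w,v)=\delta_n(K;w,v)=0$. Hence $\delta_{n-2}(K;w,v)=0$, by (5) and (3) in $H$. It follows that for arbitrary $w,w'$, the valuation
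$$\psi=\delta_{n-2}(\cdot;w,w')|_{\mathcal K(H)}$$
depends only on $w|_C$ and $w'|_C$. Therefore
$$\psi(gK)=\det(g|_H)\,\psi(K)\qquad(g\in N_F\text{ or }g=a_t).$$

The restriction of $\mathfrak n_F$ to $H$ is elliptic. By Lemma 3 in $H$, the valuation $\psi$ is represented by a function of $u|_F$. Then (V3) gives $\psi(a_tK)=e^{-t}\det(a_t|_H)\psi(K)$. Comparing the two formulas yields $\psi=0$. Since $H$ was arbitrary, $\delta_{n-2}=0$ by (V2).

**Step 3. The remaining components are support functions.**

By (5) and (V1), $f_0=h_{C_0}$ and $f_n=\operatorname{vol}\cdot h_{C_n}$ for $G$-invariant bodies $C_0,C_n$. These lie in $W^G$ by (G3).

Decompose $w=w'+w''$, where $w'$ vanishes on $W^G$ and $w''$ is $G$-fixed. Let $k\in\{1,n-1\}$. Proposition 5 gives $f_k(\cdot,\pm w'')=0$. By sublinearity of $\kappa_k$, the valuation $\delta_k(\cdot;w',w'')$ has zero Klain function. It is nonnegative by (5), since $\delta_0$ and $\delta_n$ vanish for this pair. By (3), $f_k(K,w)=f_k(K,w')$.

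Consequently
$$tf_1(K,w)+t^{n-1}f_{n-1}(K,w)=h(Z(tK),w')$$
is sublinear in $w$ for all $t>0$. Hence both coefficients are sublinear, and they define $Z_1$ and $Z_{n-1}$.

**Step 4. The possible representations.**

By projecting onto irreducible summands, we may assume that $W$ is irreducible and that $Z\neq0$ has degree $k\in\{1,n-1\}$.

If $k=1$, put $U=V$ and $C(x)=Z[0,x]$. If $k=n-1$, put $U=V^*$ and $C(x)=ZK$, where $K\subset\ker x$ satisfies $\operatorname{vol}(K+[0,z])=|x(z)|$ for all $z\in V$. In both cases $C:U\setminus\{0\}\to\mathcal K(W)$ is equivariant and positively $1$-homogeneous.

If $C\equiv\{0\}$, then $\delta_k=0$ by (3), and $Z=0$ by Proposition 5. So there are $x$ and $0\ne y\in C(x)$. Apply (G1) to $(G,U)$ with $F\ni x$. By (G3), $a_ty=e^ty$, and $y$ is fixed by every unipotent one-parameter subgroup of $G_x$.

In types I–III these subgroups generate $G_x$. Thus $T(gx)=gy$ defines a continuous equivariant map $U\setminus\{0\}\to W$. It is $1$-homogeneous because $a_tx=e^tx$ and $a_ty=e^ty$. By (V3), the functions $w\circ T$ define a finite-dimensional invariant subspace of $\mathrm{Val}_{n-1}(U^*)$. By Proposition 5 they are linear. So $T$ is linear and $W\cong U$.

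In type IV we have $\mathfrak g=\mathfrak n_{F'}\oplus\mathfrak g_0\oplus\mathfrak n_F$, where $\mathfrak g_0$ centralizes $a_t$. Since $y$ generates $W$ and is fixed by $N_F$, the largest $a_t$-weight of $W$ is $1$. In the standard coordinates for $\mathfrak g_{\mathbb C}=\mathfrak{so}(6,\mathbb C)$ or $\mathfrak{so}(10,\mathbb C)$, a weight $\lambda$ has $a_t$-weight $2\lambda_1$. Every highest weight of $W\otimes\mathbb C$ therefore has $\lambda_1=\frac12$, and so equals $(\frac12,\dots,\frac12,\pm\frac12)$. Hence $W$ is one of the two real half-spin modules, which are $V$ and $V^*$. ∎

## 5. Proof of Theorem B

We first show how convexity forces positivity of the parameters.

**Lemma 6.** *(a) Let $\gamma$ be continuous and positively $1$-homogeneous on $\mathbb R^d$. If $z\mapsto\gamma(z)+\gamma(c-z)$ is convex for every $c$, then $\gamma$ is convex.*

*For (b) and (c), let $V=F\oplus F'$, let $\mathfrak n'\subset\mathfrak u_{F'}$ be elliptic, and suppose that $X\mapsto\phi((1+X)K)$ is convex on $\mathfrak n'$ for every $K$.*

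*(b) If $\phi=V_1(\cdot,\sigma)$ with $\sigma(u)=\gamma(u|_F)$, then $\gamma$ is convex.*

*(c) If $\phi$ is the pullback of an element of $\mathrm{Val}_1(V/F)$, then $\phi(K)=\int h_K\,d\mu$ for a centred measure $\mu\ge0$ on the unit sphere of $F^\perp$.*

*Proof.* (a) Take a smooth compactly supported probability density $\chi$. The function $\Gamma(z)=\int\gamma(c-z)\chi(c)\,dc$ is smooth. Averaging the hypothesis against $R^{-d}\chi(c/R)$ shows that $\gamma(z)+R\,\Gamma(z/R)$ is convex. The second differences of the last term tend to $0$ as $R\to\infty$.

(b) Write $V^*=F^\perp\oplus F'^\perp$, and identify $F'^\perp$ with $F^*$. Fix $0\ne b\in F^\perp$ and $c\in F'^\perp$. Apply (V3) to the triple $b,\ c-b,\ -c$. It follows that
$$\gamma(-X^*b)+\gamma(c+X^*b)$$
is convex in $X\in\mathfrak n'$. By ellipticity, $X\mapsto X^*b$ maps onto $F'^\perp$. Now apply (a).

(c) Let $\mu$ be the distribution on the sphere of $F^\perp$ given by (V4). Let $r$ be any smooth positive $1$-homogeneous function on $F^\perp\setminus\{0\}$. For $y\in F^\perp$ and $z\in F'^\perp$ put
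$$h(y+z)=C|y|+\sqrt{r(y)^2+|z|^2}=\sup_{s^2+|\zeta|^2\le1}\big(C|y|+s\,r(y)+\zeta\cdot z\big).$$
For large $C$ this is a supremum of sublinear functions. So $h=h_K$ for some $K$, and
$$0\le\frac{d^2}{dt^2}\Big|_{t=0}\phi((1+tX)K)=\Big\langle\mu,\frac{|X^*y|^2}{r(y)}\Big\rangle .$$
Sum this over a basis $X_j$ of $\mathfrak n'$. By ellipticity, $\sum_j|X_j^*y|^2>0$ for $y\ne0$. Since $r$ is arbitrary, $\mu\geq0$. The formula for $\phi$ extends to all $K$ by continuity, and $\mu$ is centred by translation invariance. ∎

**Necessity.** By Theorem A we may assume that $Z$ has degree $1$ or $n-1$. Outside type IV we may further assume that $W=V$ in degree $1$, and $W=V^*$ in degree $n-1$. By transitivity, $Z$ is determined by $\phi=h(Z\cdot,w_0)$.

Let $\mathcal F_0$ consist of the $F\in\mathcal F$ that contain $w_0$, if $w_0\in V$, or that lie in $\ker w_0$, if $w_0\in V^*$. For $F\in\mathcal F_0$, the valuation $\phi$ is $N_F$-invariant. The orbit map $X\mapsto(1+X)^*w_0$ is affine on $\mathfrak n_{F'}$, so the convexity hypothesis of Lemma 6 holds.

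*Degree $n-1$.* Write $\phi=V_1(\cdot,\sigma)$, and put $I=\bigcap_{F\in\mathcal F_0}F$. This is $\Lambda$ if $W=V^*$, and $\Lambda^\perp$ in the exceptional case $W=V$.

By Lemma 3, $\sigma(u+y)=\sigma(u)+\sigma(y)$ for all $y\in\sum_{F\in\mathcal F_0} F^\perp=I^\perp$. We may thus assume that $\sigma(u)$ depends only on $u|_I$. By Lemma 6(b), $\sigma=h_Q$ for a convex body $Q\subset I$.

The group $G_{w_0}$ acts orthogonally on $I$ and preserves $Q$ up to translation. If we move the Steiner point of $Q$ to $0$, then $Q$ is invariant. In the exceptional case it is a ball, by (G4). So $Z=\Pi_Q$ or $Z=c\,\Pi^\flat$.

*Degree $1$.* Let $F\in\mathcal F_0$, and let $\pi$ be the projection onto $F'$ along $F$. By Lemma 2, $\phi$ is invariant under $1+\mathfrak u_F$. On any $2$-plane $E$ with $E\cap F=0$, the map $\pi$ agrees with an element of $1+\mathfrak u_F$. Such planes are dense, because $\operatorname{codim}F\ge2$. So (V2) gives $\phi(K)=\phi(\pi K)$ for all $K$.

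By Lemma 6(c), $\phi$ is represented by a centred measure $\mu\geq0$ supported in $F^\perp$. By uniqueness, $\mu$ is supported in $\bigcap_{F\in\mathcal F_0}F^\perp$ and is $G_{w_0}$-invariant. This intersection is $\Lambda$ if $W=V$, and $\Lambda^\perp$ in the exceptional case $W=V^*$. So $Z=\Delta_\mu$ or $Z=c\,\Delta^\flat$.

Uniqueness of the parameters follows from (V3) and (V4).

**Sufficiency.** The right-hand sides of (1) are well-defined continuous functions of $K$ and $w=gw_0$. They are equivariant, and they are translation invariant valuations in $K$. Only sublinearity in $w$ needs proof. In types I–III it is clear from (2).

In type IV take $w_0=e_1\otimes1$. For $g\in\mathrm{SL}(2,\mathbb R)$,
$$g(e_1\otimes a)=ge_1\otimes a,\qquad g(e_2^*\otimes a)=\det(ge_1,\cdot)\otimes a .$$
So $g|_\Lambda$ and $g|_{\Lambda^\perp}$ depend linearly on $gw_0$. Hence the expressions in (1) are sublinear on the plane $\mathbb R^2\otimes1$, for every $K$. By (G4), any two vectors in different $\mathbb D$-lines can be moved simultaneously into this plane. Such pairs are dense, so sublinearity holds on $W^*$. ∎

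## 6. Proof of Theorem C

Let $W=U^p$, with $U=V$ or $V^*$. For $w\in W^*$ and $x\in U$ define $w\cdot x\in Y$ as follows:

- if $U=V$, then $Y=\mathbb D^p$ and $w\cdot x=w(x)$;
- if $U=V^*$, then $Y=(\mathbb D^p)^*$ and $w\cdot x=x\circ w$.

This pairing is real bilinear and $G$-invariant. If $x_1,\dots,x_r$ are $\mathbb D$-independent, then $w\mapsto(w\cdot x_i)_i$ maps onto $Y^r$. Its kernel is the annihilator of $(\operatorname{span}_{\mathbb D}\{x_i\})^p$.

**Lemma 7.** *Let $G$ be of type I or II. Let $C:U\times U\to\mathcal K(U^p)$ be continuous and equivariant, with $C(tx,tx')=tC(x,x')$ for $t>0$. Then there is a sublinear function $\theta$ on $Y^2$ such that*
$$h(C(x,x'),w)=\theta(w\cdot x,w\cdot x').$$

*Proof.* Let $x,x'$ be $\mathbb D$-independent. The transvections in $G$ that fix $x$ and $x'$ have common fixed space $\operatorname{span}_{\mathbb D}\{x,x'\}$ in $U$. By (G3), the formula holds with a unique sublinear function $\theta_{x,x'}$. This function depends continuously on the pair. It is unchanged under $G$ and under $(x,x')\mapsto(tx,tx')$.

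In type I, $G$ is transitive on independent pairs, so $\theta_{x,x'}$ is constant. In type II, Witt's theorem shows that it depends only on the symplectic product $s=\omega(x,x')$. Scaling gives $\theta_{t^2s}=\theta_s$. Independent pairs with $s=0$ exist because $m\ge4$, so letting $t\to0$ gives $\theta_s=\theta_0$.

The formula extends to dependent pairs by continuity. ∎

### Part (a)

The stated formula defines a $G$-valuation, since $(w+w')Q\subset wQ+w'Q$.

Conversely, write $h(ZK,w)=V_1(K,\sigma_w)$. By (V3),
$$\sigma_w(u)+\sigma_w(u')+\sigma_w(-u-u')$$
is sublinear in $w$. It is the support function of a body $C(u,u')$ to which Lemma 7 applies. Put $\beta(a,b)=\theta(a,b)-\theta(a+b,0)$. Then
$$\sigma_w(u)+\sigma_w(u')-\sigma_w(u+u')=\beta(w\cdot u,w\cdot u').\tag{7}$$
The function $\beta$ is continuous, symmetric and $1$-homogeneous, and $\beta(a,0)=0$. Since $m\ge3$, we can apply (7) with three independent covectors. This gives
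$$\beta(a,b)+\beta(a+b,c)=\beta(b,c)+\beta(a,b+c).$$
Hence $Y\times\mathbb R$ is an abelian group under
$$(a,s)+(b,t)=(a+b,\ s+t-\beta(a,b)).$$

Applying (7) along a real line shows that, for each $e\in Y$, the map $t\mapsto(te,\frac12|t|\,\beta(e,-e))$ is a homomorphism from $\mathbb R$. Adding these maps over a basis of $Y$ gives a homomorphism $a\mapsto(a,\gamma(a))$, with $\gamma$ continuous and $1$-homogeneous. That is,
$$\beta(a,b)=\gamma(a)+\gamma(b)-\gamma(a+b).$$
By (7), the function $u\mapsto\sigma_w(u)-\gamma(w\cdot u)$ is linear. Therefore $\theta(a,b)=\gamma(a)+\gamma(b)+\gamma(-a-b)$. Since $\theta$ is convex, Lemma 6(a) gives $\gamma=h_Q$ for some $Q\in\mathcal K(\mathbb D^p)$.

Thus $\sigma_w=h_{wQ}$ modulo a linear function, as required. Finally, $Z$ determines $\beta$, and $\beta$ determines $Q$ up to translation.

### Part (b)

Let $Z$ have degree $1$, with $p$ arbitrary for the moment. Apply Lemma 7 to $C(x,x')=Z\operatorname{conv}\{0,x,x'\}$.

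For each $\mathbb D$-subspace $E\subset\mathbb D^p$ of dimension $\min(m,p)$, choose a $\mathbb D$-linear surjection $w_E:V\to E$ and a $\mathbb D$-linear section $s_E$. Define $\Psi_E\in\mathrm{Val}_1(E)$ by
$$\Psi_E(L)=h(Z(s_EL),w_E).$$
Its value on $\operatorname{conv}\{0,a,b\}$ is $\theta(a,b)$.

By triangulation and (V2), an element of $\mathrm{Val}_1$ is determined by its values on possibly degenerate triangles. So the $\Psi_E$ agree on intersections, and they define a single functional $\Psi$. For the same reason,
$$h(ZK,w)=\Psi(wK)\quad\text{for all }K,w.\tag{8}$$

If $p<m$, then $E=\mathbb D^p$. Take $F=\ker w_E$ and $F'=s_EE$, and let $\mathfrak n'$ consist of the $\mathbb D$-linear elements of $\mathfrak u_{F'}$. By (8), $\Psi(w_E(1+X)K)$ is convex in $X\in\mathfrak n'$. Lemma 6(c) represents $\Psi$ by a centred nonnegative measure. The converse is immediate.

### Part (c)

*Condition (P).* Let $\mu$ be smooth, and let $w:V\to\mathbb R^p$ be injective. Put $A_u=(w^*)^{-1}(u)$ for $u\ne0$. Every affine plane occurring in (P) has this form for some $w$ and $u$.

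For smooth $h_K$ and any $\dot w:V\to\mathbb R^p$, we have
$$\frac{d^2}{dt^2}\Big|_{t=0}M_\mu(K,w+t\dot w)=c_w\int_{S^{n-1}}\int_{A_u}D^2h_K(u)(\dot w^*y,\dot w^*y)\,\mu(y)\,dy\,du,\tag{9}$$
with $c_w>0$. To see this, first differentiate under the integral over $S^{p-1}$. This is allowed because $|D^2h_K(w^*y)|\le C/|w^*y|$, and since $n\ge3$ this bound lies in $L^2(S^{p-1})$ locally uniformly in injective $w$. The resulting integrand is homogeneous of degree $-p$. We may therefore replace the sphere by the cylinder $|w^*y|=1$, which gives (9).

Suppose that (P) holds. If $p=n$, it says that $\mu\ge0$, and sublinearity is clear. If $p>n$, then (9) is nonnegative, because a positive semidefinite form is a sum of squares. The non-injective maps have codimension at least $2$, so generic segments avoid them. By continuity in $w$ and $K$, the function $M_\mu(K,\cdot)$ is convex for every $K$.

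Conversely, suppose that $M_\mu(K,\cdot)$ is always convex. Fix $w$ and $\ell$, and put $b(u)=\int_{A_u}\ell^2\mu$. This function is continuous on $V^*\setminus\{0\}$ and homogeneous of degree $1-n$. Take $\dot w^*y=\ell(y)v$ in (9), with $v$ a unit vector. We obtain
$$\int_{V^*}b\,\zeta\;\partial_v^2h_K\ge0,$$
where $\zeta\geq0$ is a fixed nonzero radial function in $C_c(V^*\setminus\{0\})$. This inequality extends to all $K$, because the nonnegative measures $\partial_v^2h_K$ depend vaguely continuously on $K$.

Let $\tau$ be smooth and $1$-homogeneous on $v^\perp\setminus\{0\}$. For large $C$,
$$h(u'+tv)=C|u'|+|t-\tau(u')|\qquad(u'\in v^\perp)$$
is a support function. Its second derivative in $t$ is twice the Dirac mass at $t=\tau(u')$. Using polar coordinates in $u'$, we get
$$\int_{S^{n-1}\cap v^\perp}b(u'+\tau(u')v)\,du'\ge0 .$$
Take $\tau=R\tau_0$, where $\tau_0\ge0$ vanishes on the sphere exactly on a given closed cap, and let $R\to\infty$. Since $b$ decays at infinity, its integral over the cap is nonnegative. The cap and $v$ are arbitrary, so $b\ge0$. This is (P).

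*Limits are $G$-valuations.* Taking $\ell=1$ on $A$ in (P) gives $\int_A\mu\ge0$. For injective $w$ we have
$$M_\mu(K,w)=c_w\int_{S^{n-1}} h_K(u)\Big(\int_{A_u}\mu\Big)du .$$
So $M_\mu$ is monotone in $K$. It is also Minkowski linear. The corresponding $Z$ therefore satisfies
$$|h(ZK,w)-h(ZL,w)|\le d_H(K,L)\,h(ZB,w),$$
where $B$ is the unit ball. This estimate passes to pointwise limits, which are thus continuous. The other defining properties clearly pass to limits.

*Every $G$-valuation of degree one is such a limit.* Let $\rho\geq0$ run through a smooth compactly supported approximate identity on $\mathrm{GL}(p,\mathbb R)$. With $\Psi$ as in (8), put
$$\Psi^\rho(L)=\int\Psi(gL)\rho(g)\,dg,\qquad h(Z^\rho K,w)=\Psi^\rho(wK)=\int h(ZK,g\circ w)\rho(g)\,dg .$$
Each $Z^\rho$ is a $G$-valuation, and $Z^\rho K\to ZK$ for every $K$.

For an $n$-plane $E$, the map $g\mapsto\Psi^\rho(g\,\cdot)\in\mathrm{Val}_1(E)$ is smooth, since all derivatives fall on $\rho$. So the restrictions of $\Psi^\rho$ form a smooth compatible family of smooth valuations on the $n$-planes of $\mathbb R^p$.

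Faifman and Hofstätter [20] proved that a smooth compatible family of smooth valuations of degree $j$ on all $r$-planes extends to a smooth valuation of degree $j$ on the whole space, provided $r\ge j+2$. We apply this with $j=1$ and $r=n\ge3$. For $p=n$ no extension is needed.

The extension is a smooth vector for the rotation group. Hence all rotational derivatives of its distribution $\mu$ from (V4) have order at most two, and $\mu$ is a smooth centred density. Thus $h(Z^\rho K,w)=M_\mu(K,w)$, and $\mu$ satisfies (P) by the first part of the proof. ∎

## 7. Two remarks

**Signed measures are needed in Theorem C(c).** Let $p>n$. Up to a positive factor, the integral in (P) equals
$$\int\ell(y)^2\mu(y)\langle y,e\rangle^{n-2}\,dy,$$
taken over a $(p-n)$-dimensional hemisphere with pole $e$. Normalize $\ell$ to have norm one on the span of this hemisphere. For $\mu=1$ the integral then has a uniform positive lower bound. So (P) holds for every smooth even $\mu$ with $|\mu|\le1$ that equals $1$ outside two sufficiently small antipodal caps. Such a $\mu$ can be negative somewhere. Since $M_\mu$ determines $\mu$, nonnegative measures do not give all examples.

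**Transitivity cannot be replaced by irreducibility in Theorem A.** The noncompact group $\mathrm{SL}(3,\mathbb R)\times\mathrm{SO}(3)$ acts irreducibly on $\mathbb R^3\otimes\mathbb R^3$. Put $\pi_e=\mathrm{id}\otimes\langle e,\cdot\rangle$, and let $\Pi$ be the projection body operator of $\mathbb R^3$. Then
$$h(ZK,w)=\int_{S^2}h(\Pi(\pi_eK),\pi_ew)\,de$$
defines a nonzero equivariant Minkowski valuation of degree $2$ in dimension $9$.
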